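\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ASym}{ASym}
\DeclareMathOperator{\sgn}{sgn}

\title[OSASMs and percolation at a corner]{Off-diagonally symmetric alternating sign matrices and critical percolation at a corner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the dense $O(1)$ loop model on a strip of width $2n$ with reflecting sides, the probability of a link pattern is an integer divided by the number of off-diagonally symmetric alternating sign matrices (OSASMs) of order $2n$. We determine, for all $n$, the probability of every event that concerns a fixed number of points next to a side. It is a polynomial in explicit rational functions of $n$ and in a single hypergeometric term, which is built from the numbers of OSASMs of orders $2n$, $2n+1$ and $2n+2$. It follows that, for critical bond percolation in a right-angled wedge bounded by diagonals of the square lattice, all connection probabilities between finitely many vertices of one side are polynomials in $\sqrt3/\pi$ with rational coefficients. We also exhibit local events whose limiting probabilities have arbitrarily high degree in $\sqrt3/\pi$. Thus the rationality phenomenon described by Romik (Comm.\ Math.\ Phys., 2014) for the cylinder and the half-plane fails at a corner.
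\end{abstract}

\subjclass[2020]{05A15, 15B35, 60K35, 82B23}
\keywords{Alternating sign matrices, loop model, link patterns, percolation}
\maketitle

\section{Introduction}
\label{sec:intro}

A square matrix with entries in $\{0,1,-1\}$ is called an alternating sign matrix (ASM) if
\begin{itemize}
\item the nonzero entries of every row and every column alternate in sign, and
\item every row and every column has sum $1$.
\end{itemize}
These matrices go back to Mills, Robbins and Rumsey~\cite{MRR83}, whose conjectured product formula for their number was proved by Zeilberger~\cite{Zei96} and by Kuperberg~\cite{Kup96}.

A symmetric ASM is off-diagonally symmetric (an OSASM) if its diagonal has as few nonzero entries as possible: none in even order, and one in odd order. Let $O_m$ be the number of OSASMs of order $m$. Then
\begin{equation}
\label{osasm}
O_{2n}=\prod_{i=1}^{n}\frac{(6i-2)!}{(2n+2i)!},\qquad
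O_{2n+1}=\frac{2^{n-1}(3n+2)!}{(2n+1)!}\prod_{i=1}^{n}\frac{(6i-2)!}{(2n+2i+1)!}.
\end{equation}
The first formula is due to Kuperberg~\cite{Kup02}. The second was conjectured by Behrend, Fischer and Koutschan~\cite{BFK} and proved by Kumari~\cite{Kum25}.

Much of the interest in such numbers comes from their role in critical percolation. The dense $O(1)$ loop model produces a random noncrossing matching of $2n$ boundary points, called its link pattern. On a cylinder, the law of the link pattern is given by a refined count of ASMs, as conjectured by Razumov and Stroganov~\cite{RS04} and proved by Cantini and Sportiello~\cite{CS11}. On a strip with reflecting sides, the probabilities are integers divided by $O_{2n}$~\cite{DF05,DFZJ07}. Razumov and Stroganov~\cite{RS05} conjectured that these integers refine the count of vertically symmetric ASMs of order $2n+1$, which are also $O_{2n}$ in number.

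Once the total is known, the next question is the probability of seeing a given pattern on a few consecutive points. For the cylinder, Zuber~\cite{Zub04}, Mitra, Nienhuis, de Gier and Batchelor~\cite{MNGB04}, and Romik~\cite{Rom14} conjectured that the answers are rational functions of $n$. Romik further conjectured that their half-plane limits are dyadic rationals, such as $3/8$ and $59/1024$. Special cases were proved in~\cite{FZJ09,Rom14}. Akyazi-Zavadski, Berestycki and Chhita~\cite{ABC26} recently proved rationality for nested arches, and they report that Romik has obtained a full solution of his conjectures. For the strip, conjectures for particular correlations appear in~\cite{MNGB04}, and certain global partial sums were evaluated in~\cite{DFZJ07,GPZJ09}. We know of no general result for local events on the strip.

We solve this problem. Define
\begin{equation}
\label{Trho}
T_n=\prod_{j=0}^{n-1}\frac{(3j+4)(3j+5)(2j-1)(2j+1)}{(6j-1)(6j+1)(j+1)(j+2)},
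\qquad
\rho_j(n)=\frac{j(1-2j)}{(n+j)(2n+1-2j)}.
\end{equation}
By \eqref{osasm}, the term $T_n$ can be written with OSASMs of both parities:
\begin{equation}
\label{TO}
T_n=\frac{3(36n^2-1)}{16^n(n+1)(2n-1)(4n+3)}\binom{2n}{n}^{2}\frac{O_{2n+1}^2}{O_{2n}\,O_{2n+2}}.
\end{equation}
Let $E$ be any event determined by the arches among the first $2k+1$ points, and let $\PP_n(E)$ be its probability on the strip of width $2n$. Our results are the following.
\begin{itemize}
\item There is a polynomial $R_E$ with rational coefficients, of degree at most $k$ in its last variable, such that
\[
\PP_n(E)=R_E\bigl(\rho_1(n),\dots,\rho_k(n),T_n\bigr)\qquad\text{for all }n>k.
\]
The proof gives an algorithm for $R_E$ (Theorem~\ref{main}).
\item In the quarter-plane, the probability of $E$ is a polynomial in $\sqrt3/\pi$ with rational coefficients. The same holds for connection probabilities along a side of the corresponding wedge in critical bond percolation (Corollaries~\ref{limit} and~\ref{perc}). For instance, the two vertices of a side that are nearest to the corner are connected with probability
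\[
\frac{243\sqrt3}{40\pi}-3=0.3493\ldots.
\]
\item The quarter-plane probability that no two of the first $2m$ points are matched has degree exactly $m$ in $\sqrt3/\pi$, and so is transcendental for every $m\ge1$ (Theorem~\ref{transc}).
\end{itemize}
These are unconditional statements about the loop model. Their translation into counts of symmetric ASMs with a prescribed local link pattern would require the conjecture of~\cite{RS05}, which we neither use nor prove.

In Section~\ref{sec:prob} we define the model and recall a coefficient formula of Di Francesco and Zinn-Justin, which is our main external input. In Section~\ref{sec:pf} we reduce every local event to certain partial partition functions. In Section~\ref{sec:det} we express these as minors of the inverse of a binomial matrix. We evaluate the entries of this inverse in Section~\ref{sec:closed}, and we prove the transcendence statement in Section~\ref{sec:transc}.

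\section{The link pattern probabilities}
\label{sec:prob}

Throughout, $[u^m]F$ is the coefficient of $u^m$ in $F$, and $\CT$ is the constant term. We write $(x)_m=x(x+1)\cdots(x+m-1)$ and $\Delta(z_1,\dots,z_r)=\prod_{i<j}(z_j-z_i)$.

Divide the strip $[0,2n]\times[0,\infty)$ into unit squares. In each square, join the midpoints of the four sides in one of the two noncrossing ways, independently and with probability $1/2$ each. On both vertical sides of the strip, join the midpoints at heights $2j+\frac12$ and $2j+\frac32$, for all $j\ge0$, by half-circles drawn outside the strip. Give the point $(i-\frac12,0)$ the label $i$. Almost surely the resulting paths match the points $1,\dots,2n$ in pairs.

This matching is a \emph{link pattern}, that is, a noncrossing perfect matching of $\{1,\dots,2n\}$. We write $\LP(n)$ for the set of link patterns and $\PP_n$ for the law just described. A pair $i<j$ of a link pattern is an \emph{arch} with \emph{opening} $i$, and we write $i\sim j$. For example, writing arches as brackets, the five elements
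\[
((())),\qquad (()()),\qquad (())(),\qquad ()(()),\qquad ()()()
\]
of $\LP(3)$ have probabilities $1/26$, $4/26$, $5/26$, $5/26$ and $11/26$, where $26=O_6$.

Let $\Op(n)$ be the set of sequences $1\le a_1<\dots<a_n$ with $a_l\le 2l-1$ for all $l$. Each $a\in\Op(n)$ is the list of openings of a unique pattern $\pi_a\in\LP(n)$. We picture an entry $g$ of $a$ as a \emph{marker} placed between the points $g$ and $g+1$. The \emph{excess} of an arch $(i,j)$ is
\[
e_a(i,j)=\#\{l: i\le a_l<j\}-\frac{j-i-1}{2}.
\]
This is the number of markers under the arch minus the number of arches strictly under it. Let $\chi(m)$ be $0$, $1$ or $-1$ according as $m\equiv0$, $1$ or $2\pmod 3$, and put
\[
C_{a,\pi}=\prod_{(i,j)\text{ arch of }\pi}\chi\bigl(e_a(i,j)\bigr).
\]
Finally, define
\begin{equation}
\label{Pi}
\Pi(u_1,\dots,u_n)=\prod_{i\le j}(1-u_iu_j)\prod_{i<j}(u_j-u_i)(1+u_i+u_j)(1+u_j+u_iu_j),
\end{equation}
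and, for an arbitrary integer sequence $a=(a_1,\dots,a_n)$, let
\[
\Phi_a=[u_1^{a_1-1}\cdots u_n^{a_n-1}]\,\Pi(u_1,\dots,u_n).
\]

\begin{thm}[{\cite{DF05}, \cite[Sections 2--5]{DFZJ07}}]
\label{DZ}
The numbers $\psi_\pi=O_{2n}\PP_n(\pi)$ satisfy
\[
\Phi_a=\sum_{\pi\in\LP(n)}C_{a,\pi}\,\psi_\pi\qquad\text{for all }a\in\Op(n).
\]
The matrix $(C_{a,\pi_b})_{a,b\in\Op(n)}$ is unitriangular for the lexicographic order.
\end{thm}

This is the homogeneous case, with loop weight $\tau=1$, of the integral formula in~\cite{DFZJ07}. It can be stated with openings or, in mirror image, with closings. The two forms are equivalent because $\PP_n$ is invariant under reflection. For example, $\Phi_{(1,2,4)}=4$, $\Phi_{(1,3,4)}=5+1$ and $\Phi_{(1,3,5)}=11$.

Fix $k\ge0$, put $M=2k+1$, and let $n>k$. The \emph{prefix} of $\pi\in\LP(n)$ is the increasing list of its openings in $\{1,\dots,M\}$. It belongs to the finite set
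\[
\cA_k=\bigl\{b\in\Op(K): K>k,\ b_K\le M\bigr\}.
\]
Two patterns have the same prefix exactly when they have the same arches inside $\{1,\dots,M\}$. A \emph{local event of order $k$} is a subset $E$ of $\cA_k$, and $\PP_n(E)$ is the probability that the prefix lies in $E$. For example, the prefixes $(1,3)$, $(1,2)$ and $(1,2,3)$ in $\cA_1$ describe the events that $1\sim2$, that $2\sim3$, and that neither holds.

The same construction in the quarter-plane $[0,\infty)^2$ has a single reflecting side, and it is a version of bond percolation. Let $\mathbb W$ be the graph with vertex set $\{(i,j)\in\ZZ_{\ge0}^2: i+j\text{ odd}\}$, in which vertices at distance $\sqrt2$ are adjacent. This is the part of a square lattice that lies in a right-angled wedge bounded by diagonals of the lattice. Each unit square contains one edge of $\mathbb W$, and we call this edge open if the two arcs in the square do not cross it. The result is bond percolation on $\mathbb W$ with the critical parameter $1/2$.

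Each path runs along the boundary of a single open cluster, and all open clusters are almost surely finite by Harris's theorem~\cite{Har60}. Hence the quarter-plane has a link pattern, whose law we denote by $\PP_\infty$. If the strips and the quarter-plane use the same squares, their paths from the points $1,\dots,M$ coincide for all large $n$. Therefore
\begin{equation}
\label{conv}
\PP_\infty(E)=\lim_{n\to\infty}\PP_n(E)
\end{equation}
for every local event $E$.

\section{The partial partition functions}
\label{sec:pf}

In this section we reduce all local events to one family of coefficient sums. For integer sequences $c$ and $\eps$ of equal length, $2c+1-\eps$ denotes the sequence with entries $2c_l+1-\eps_l$.

Let $a\in\cA_k$ have length $K\le n$, and put $r=n-K$. For $\pi\in\LP(n)$, define
\begin{equation}
\label{Fa}
F_a(\pi)=\sum_{k<c_1<\dots<c_r<n}\ \sum_{\eps\in\{0,1\}^r}C_{(a,\,2c+1-\eps),\,\pi}.
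\end{equation}
If $K>n$, put $F_a=0$. In words, we choose $r$ odd points beyond $M$ and attach a marker to each, immediately to its left or to its right. All the sequences $(a,2c+1-\eps)$ lie in $\Op(n)$, because $c_l\le K+l-1$. Attaching a marker to every odd point is the device by which Zinn-Justin and Di Francesco~\cite{ZJDF08} obtained the sum of all components. Here some odd points may be skipped.

\begin{lem}
\label{local}
There is a unitriangular integer matrix $(f_{a,b})_{a,b\in\cA_k}$, independent of $n$, such that $F_a(\pi)=f_{a,b}$ whenever $\pi$ has prefix $b$.
\end{lem}

\begin{proof}
Let $\pi$ have prefix $b$, of length $K'$. Call an arch \emph{far} if both of its ends exceed $M$. There are $n-K'$ far arches, and every arch has exactly one odd end.

We claim that, in a nonzero term of \eqref{Fa}, the odd end of each far arch is chosen and its marker lies on the inner side. Let $(i,j)$ be a far arch, and assume the claim for all arches under it. A marker under $(i,j)$ must be attached to an odd point of $\{i,\dots,j\}$. The odd points strictly between $i$ and $j$ supply exactly $(j-i-1)/2$ such markers. So the excess of $(i,j)$ is $1$ if its own odd end carries a marker on the inner side, and it is $0$ otherwise. Since $\chi(0)=0$ and $\chi(1)=1$, the claim follows by induction. Conversely, when the markers are placed in this way, every far arch has weight $1$.

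In particular, $F_a(\pi)=0$ if $K'<K$. This is also true when $K>n$, by definition.

Now let $K'\ge K$, and delete all far arches together with their markers. What remains is the pattern $\pi_b\in\LP(K')$, with the markers of $a$ and with $K'-K$ further markers attached to points beyond $M$. The deleted points form blocks of even length, so these further markers are still attached to odd points. A remaining arch loses equally many arches and markers from under it, so its excess is unchanged. The deletion is therefore a weight-preserving bijection between the nonzero terms of $F_a(\pi)$ and those of $F_a(\pi_b)$, where the latter is taken with $n=K'$.

Thus $F_a(\pi)$ depends only on $a$ and $b$. If $K'=K$, its value is $C_{a,\pi_b}$. By Theorem~\ref{DZ}, the matrix is unitriangular when $\cA_k$ is ordered first by decreasing length and then lexicographically.
\end{proof}

For an arbitrary integer sequence $a$ of length $K\le n$, with $r=n-K$, define the \emph{partial partition function}
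\begin{equation}
\label{Theta}
\Theta_n(a)=\sum_{0\le c_1<\dots<c_r<n}\ \sum_{\eps\in\{0,1\}^r}\Phi_{(a,\,2c+1-\eps)}.
\end{equation}
Put $\Theta_n(a)=0$ if $K>n$. We note two vanishing properties.
\begin{itemize}
\item We have $\Theta_n(a)=0$ if some entry of $a$ is not positive.
\item We have $\Theta_n(a)=0$ if, for some $m$, more than $m$ entries of $a$ are at most $m$. Indeed, $\Pi$ is divisible by the Vandermonde product of any $m+1$ variables, and each monomial of that product has degree $m$ in one of them.
\end{itemize}

For the empty sequence, \eqref{Theta} forces $c_l=l-1$, and only $\eps_1=0$ contributes. So $\Theta_n(\emptyset)=\sum_\pi F_{(1)}(\pi)\psi_\pi$, where $k=0$. Since $\cA_0=\{(1)\}$, Lemma~\ref{local} gives $F_{(1)}=1$. Hence
\begin{equation}
\label{total}
\Theta_n(\emptyset)=O_{2n}.
\end{equation}

\begin{lem}
\label{inclexcl}
For $a\in\cA_k$ and $n>k$, we have
\[
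\sum_{\pi\in\LP(n)}F_a(\pi)\psi_\pi=\sum_{s\ge0}(-1)^s\sum_{k\ge c_1\ge\dots\ge c_s\ge0}\ \sum_{\eps\in\{0,1\}^s}\Theta_n(a,2c+1-\eps).
\]
Only sequences of length at most $M$, with all entries in $\{1,\dots,M\}$, contribute to the right side.
\end{lem}

\begin{proof}
We may assume that $K\le n$. By Theorem~\ref{DZ}, the left side is the sum \eqref{Theta} restricted to $c_1>k$. Put $c_0=k$, and let $A_l$ be $1$ if $c_{l-1}<c_l$ and $0$ otherwise. Then
\[
\prod_{l=1}^rA_l=\sum_{s=0}^r(-1)^s\prod_{l=1}^{s}(1-A_l)\prod_{l=s+2}^{r}A_l.
\]
To see this, multiply the term with index $s<r$ by $A_{s+1}+(1-A_{s+1})$, after which the sum telescopes. Now multiply both sides by $\sum_\eps\Phi_{(a,2c+1-\eps)}$ and sum over $c\in\{0,\dots,n-1\}^r$. This gives the formula. The last assertion follows from the two vanishing properties.
\end{proof}

By Lemma~\ref{local}, the indicator function of a local event is an integer combination of the functions $F_a$, with coefficients independent of $n$. Lemma~\ref{inclexcl} now gives the following.

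\begin{cor}
\label{reduce}
Let $E$ be a local event of order $k$. There are integers $m_a$, indexed by the sequences $a$ of length at most $M$ with entries in $\{1,\dots,M\}$, such that
\[
O_{2n}\PP_n(E)=\sum_a m_a\,\Theta_n(a)\qquad\text{for all }n>k.
\]
\end{cor}

\section{A determinant formula for the local probabilities}
\label{sec:det}

Put $Y(u)=u+u^2$ and $X(u)=Y(1/u)$, and abbreviate $Y_i=Y(u_i)$ and $X_i=X(u_i)$. We will use the identities
\begin{equation}
\label{XY}
\begin{gathered}
Y_j-Y_i=(u_j-u_i)(1+u_i+u_j),\qquad 1+Y_i=u_i^2(1+X_i),\\
X_j-Y_i=u_j^{-2}(1-u_iu_j)(1+u_j+u_iu_j).
\end{gathered}
\end{equation}
Write $\ASym G=\sum_{\sigma\in S_r}\sgn(\sigma)\,G(u_{\sigma(1)},\dots,u_{\sigma(r)})$.

The next lemma is a Littlewood-type identity. Identities of this kind were used for partial sums on the cylinder in~\cite{ZJDF08,FZJ09}, and we do not claim it as new.

\begin{lem}
\label{asym}
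Let
\[
G_r=\prod_{1\le i<j\le r}\frac{1+u_j+u_iu_j}{u_j^2}\ \prod_{l=1}^r\frac1{1-u_1^2\cdots u_l^2}.
\]
Then $\ASym G_r=\Delta(X_1,\dots,X_r)\big/\prod_{i\le j}(1-u_iu_j)$.
\end{lem}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Group the permutations according to $j=\sigma(r)$, and apply the induction hypothesis to the other variables. By \eqref{XY}, it remains to show that
\[
\sum_{j=1}^r(1-u_j^2)\prod_{i\ne j}\frac{X_j-Y_i}{X_j-X_i}=1-u_1^2\cdots u_r^2.
\]
Since $X_j-Y_j=(1-u_j^2)(1+X_j)$, the $j$th summand is the residue at $z=X_j$ of
\[
\frac1{1+z}\prod_{i=1}^r\frac{z-Y_i}{z-X_i}.
\]
The finite residues of this function add up to $1$. Its residue at $z=-1$ is $\prod_i(1+Y_i)/(1+X_i)=u_1^2\cdots u_r^2$, which completes the proof.
\end{proof}

Define a bilinear form on polynomials in a variable $Y$ by
\begin{equation}
\label{form}
\{f,g\}=\CT_u\,(1+u)\,f\bigl(Y(u)\bigr)\,g\bigl(X(u)\bigr).
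\end{equation}
Its Gram matrix on the polynomials of degree less than $n$ is
\[
\cN_n=\bigl(\{Y^i,Y^j\}\bigr)_{0\le i,j<n}=\left(\binom{i+j+1}{2j-i}\right)_{0\le i,j<n}.
\]
This matrix belongs to the family studied by Mills, Robbins and Rumsey~\cite{MRR87}.

\begin{lem}
\label{tail}
Let $a$ be an integer sequence of length $K\le n$, and let $r=n-K$. Put $y_i=w_i+w_i^2$ and $P(Y)=\prod_{i=1}^K(Y-y_i)$. Then
\[
\Theta_n(a)=[w_1^{a_1-1}\cdots w_K^{a_K-1}]\ \Pi(w_1,\dots,w_K)\det_{0\le i,j<r}\bigl(\{PY^i,PY^j\}\bigr).
\]
\end{lem}

\begin{proof}
Call the $n$ variables $w_1,\dots,w_K,u_1,\dots,u_r$. By \eqref{XY},
\[
\Pi(w,u)=\Pi(w)\,\Pi(u)\prod_{l=1}^ru_l^{2K}P(X_l)P(Y_l).
\]
In \eqref{Theta} we may drop the condition $c_1\ge0$, since the added terms vanish. As formal Laurent series,
\[
\sum_{c_1<\dots<c_r<n}\ \sum_{\eps}\ \prod_{l=1}^ru_l^{\eps_l-2c_l}
=\prod_{l=1}^r\frac{(1+u_l)\,u_l^{-2(K+l-1)}}{1-u_1^2\cdots u_l^2}.
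\]
So $\Theta_n(a)$ is the stated coefficient of $\Pi(w)D$, where
\[
D=\CT_u\Bigl(\Delta(Y_1,\dots,Y_r)\prod_{i\le j}(1-u_iu_j)\prod_{l=1}^r(1+u_l)P(X_l)P(Y_l)\Bigr)\,G_r.
\]
The expression in brackets is antisymmetric in $u_1,\dots,u_r$, so we may replace $G_r$ by $\frac1{r!}\ASym G_r$. By Lemma~\ref{asym},
\[
D=\frac1{r!}\CT_u\,\Delta(Y_1,\dots,Y_r)\,\Delta(X_1,\dots,X_r)\prod_{l=1}^r(1+u_l)P(X_l)P(Y_l).
\]
Expanding the two Vandermonde determinants gives $D=\det(\{PY^i,PY^j\})$.
\end{proof}

Taking $K=0$ and using \eqref{total}, we recover the known evaluation $\det\cN_n=O_{2n}$. Let $\delta_i(f)=[Y^i]f$. For linear functionals $\lambda$ and $\mu$ on $\QQ[Y]$, define
\[
\cK_n(\lambda,\mu)=\sum_{0\le i,j<n}\lambda(Y^i)\,(\cN_n^{-1})_{j,i}\,\mu(Y^j).
\]
For finite sets $I$ and $J$ of nonnegative integers with $|I|=|J|$, put
\[
\cK_n[I,J]=\det\bigl(\cK_n(\delta_i,\delta_j)\bigr)_{i\in I,\,j\in J}.
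\]
This is a minor of $\cN_n^{-1}$ if all elements of $I\cup J$ are less than $n$, and it is $0$ otherwise.

\begin{thm}
\label{minors}
Let $E$ be a local event of order $k$. There are integers $m_{I,J}$, indexed by the pairs of subsets of $\{0,\dots,2k\}$ with $|I|=|J|$, such that
\[
\PP_n(E)=\sum_{I,J}m_{I,J}\,\cK_n[I,J]\qquad\text{for all }n>k.
\]
\end{thm}

\begin{proof}
We keep the notation of Lemma~\ref{tail}. Let $V=(y_i^{\,j})$, with $1\le i\le K$ and $0\le j<n$, be the matrix of the evaluations at $y_1,\dots,y_K$. The basis
\[
1,\ Y,\ \dots,\ Y^{K-1},\ P,\ PY,\ \dots,\ PY^{r-1}
\]
is unitriangular with respect to the monomial basis, and the evaluations vanish on its last $r$ elements. Computing in this basis and applying Jacobi's identity for complementary minors, we obtain
\[
\det\bigl(V\cN_n^{-1}V^{\mathsf T}\bigr)=\Delta(y)^2\,\frac{\det(\{PY^i,PY^j\})}{\det\cN_n}.
\]
Let $V_I=\det(y_i^{\,j})_{1\le i\le K,\,j\in I}$. The Cauchy--Binet formula and Lemma~\ref{tail} give
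\begin{equation}
\label{ThetaK}
\frac{\Theta_n(a)}{O_{2n}}=\sum_{|I|=|J|=K}\cK_n[I,J]\cdot[w_1^{a_1-1}\cdots w_K^{a_K-1}]\,\frac{\Pi(w)V_IV_J}{\Delta(y)^2}.
\end{equation}
This also holds for $K>n$, because both sides then vanish.

The quotients $\Pi(w)/\Delta(y)$ and $V_J/\Delta(y)$ are polynomials in $w$ with integer coefficients. So the coefficients extracted in \eqref{ThetaK} are integers, and they do not depend on $n$. Each term of $V_I$ is divisible by $w_i^{\max I}$ for some $i$. If all entries of $a$ are at most $M$, the extracted coefficient therefore vanishes unless $\max I\le 2k$. By symmetry, it also vanishes unless $\max J\le2k$. The theorem now follows from Corollary~\ref{reduce}.
\end{proof}

\section{A closed formula for the local probabilities}
\label{sec:closed}

It remains to evaluate the top left corner of $\cN_n^{-1}$. We first replace the functionals $\delta_i$ by others that are adapted to the form \eqref{form}.

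Let $\zeta=Y(1+Y)^{-3/2}$, and regard $Y$ as a power series in $\zeta$. For $j\ge0$, define
\[
\lambda_j(f)=[\zeta^{j+1}]\,Yf(Y),\qquad \mu_j(g)=[\zeta^{j}]\,(1+Y)g(Y).
\]
Each of $\lambda_j$ and $\mu_j$ equals $\delta_j$ plus a rational combination of $\delta_0,\dots,\delta_{j-1}$.

\begin{lem}
\label{adapted}
For $i\ge0$, the functional $\{\,\cdot\,,Y^i\}$ equals $\lambda_{2i}$ plus a combination of the $\lambda_{2l}$ with $l<i$. The functional $\{Y^i,\,\cdot\,\}$ equals $\mu_{2i+1}$ plus a combination of the $\mu_{2l+1}$ with $l<i$.
\end{lem}

\begin{proof}
Put $Y=Y(u)$, $X=X(u)$ and $\omega=du/(1+Y)$. The involution $u\mapsto-u/(1+u)$ fixes $X$, sends $Y$ to $-u/(1+u)^2$, and sends $1+Y$ to $(1+Y)/(1+u)^2$. Hence it changes the signs of $\zeta$ and of $\omega$. In the local coordinate $\zeta=u+O(u^2)$, both $\zeta^2X$ and $\omega/d\zeta$ are therefore even power series with constant term $1$.

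From \eqref{form} directly, and from \eqref{form} with $u$ replaced by $1/u$, we get
\[
\{f,g\}=\Res_{u=0}\,Yf(Y)\cdot(1+X)g(X)\,\omega
=\Res_{u=0}\,(1+Y)g(Y)\cdot Xf(X)\,\omega.
\]
Each of $(1+X)X^i\omega$ and $X^{i+1}\omega$ is $\zeta^{-2i-2}d\zeta$ times an even power series with constant term $1$. Both assertions follow.
\end{proof}

For $t\in\{-\frac12,0,\frac12,1,\dots\}$, put
\[
B(t)=\binom{3t+3/2}{2t+1}>0.
\]
Lagrange inversion gives $[\zeta^j]Y^m=\frac mj\binom{3j/2}{j-m}$ for $j\ge1$. Consequently
\[
\lambda_j(Y^m)=\frac{m+1}{j+1}\binom{3(j+1)/2}{j-m},\qquad
\mu_j(Y^m)=\frac{3m+2}{j+2m+2}\binom{3j/2}{j-m}
\]
for all $j,m\ge0$. For nonnegative integers $2t$ and $2s+1$, these formulas can be rewritten as
\begin{equation}
\label{values}
\begin{split}
\lambda_{2t}(Y^m)&=(-1)^m(m+1)\,B(t)\,\frac{(-2t)_m}{(t+\frac32)_{m+1}},\\
\mu_{2s+1}(Y^m)&=(-1)^m\,\frac{3m+2}{2}\,B(s)\,\frac{(-2s-1)_m}{(s+\frac32)_{m+1}}.
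\end{split}
\end{equation}
Define
\[
U_l(t,s)=\Bigl(2l+\frac32\Bigr)\frac{(\frac43)_l(\frac53)_l(-t)_l(-s)_l}{(\frac56)_l(\frac76)_l(t+\frac32)_{l+1}(s+\frac32)_{l+1}},
\qquad
S_n(t,s)=\sum_{l=0}^{n-1}U_l(t,s).
\]

\begin{lem}
\label{kernel}
For all nonnegative integers $2t$ and $2s+1$, we have
\[
\cK_n(\lambda_{2t},\mu_{2s+1})=\tfrac23\,B(t)B(s)\,S_n(t,s).
\]
\end{lem}

\begin{proof}
The rational function $(-2t)_m/(t+\frac32)_{m+1}$ has a pole at $t=-m-\frac32$, which the functions with smaller index do not have. So the functions with $m\le l$ form a basis of the space of all quotients $N(t)/(t+\frac32)_{l+1}$ with $\deg N\le l$. The same is true of the functions $(-2s-1)_m/(s+\frac32)_{m+1}$.

By \eqref{values}, there are therefore monic polynomials $p_l$ and $q_l$ of degree $l$ such that
\begin{equation}
\label{pq}
\lambda_{2t}(p_l)=\gamma_l\,B(t)\frac{(-t)_l}{(t+\frac32)_{l+1}},\qquad
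\mu_{2s+1}(q_l)=\gamma'_l\,B(s)\frac{(-s)_l}{(s+\frac32)_{l+1}}
\end{equation}
for all $t$ and $s$. Comparing residues at $-l-\frac32$ determines the constants:
\[
\gamma_l=(-1)^l(l+1)\frac{(2l+3)_l}{(l+\frac32)_l},\qquad
\gamma'_l=(-1)^l\,\frac{3l+2}2\,\frac{(2l+2)_l}{(l+\frac32)_l}.
\]

The right sides of \eqref{pq} vanish when $t$, respectively $s$, is one of $0,1,\dots,l-1$. By Lemma~\ref{adapted}, it follows that $\{p_l,q_m\}=0$ for $l\ne m$, and that
\[
h_l:=\{p_l,q_l\}=\lambda_{2l}(p_l)=\gamma_l\,B(l)\frac{(-1)^l\,l!}{(l+\frac32)_{l+1}}\ne0.
\]
Hence
\begin{equation}
\label{biorth}
\cK_n(\lambda,\mu)=\sum_{l=0}^{n-1}\frac{\lambda(p_l)\,\mu(q_l)}{h_l}
\end{equation}
for all functionals $\lambda$ and $\mu$. Finally, the triplication formula $(x)_{3l}=27^l(\frac x3)_l(\frac{x+1}3)_l(\frac{x+2}3)_l$ gives
\[
\frac{\gamma_l\gamma'_l}{h_l}
=\Bigl(2l+\frac32\Bigr)\frac{(3l+2)!\,\Gamma(l+\frac32)}{2\,l!\,\Gamma(3l+\frac52)}
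=\frac23\Bigl(2l+\frac32\Bigr)\frac{(\frac43)_l(\frac53)_l}{(\frac56)_l(\frac76)_l}.
\]
Inserting this and \eqref{pq} into \eqref{biorth} proves the lemma.
\end{proof}

The sum $S_n(t,s)$ terminates if $t$ or $s$ is a nonnegative integer. In the remaining cases we use a contiguous relation, of the kind familiar from very-well-poised hypergeometric series.

\begin{lem}
\label{sum}
Let $a\ge1$ and $b\ge0$ be integers. There are a rational number $\alpha_{a,b}$ and a polynomial $\beta_{a,b}\in\QQ[x_1,\dots,x_{\max(a,b)}]$ such that, for all $n$,
\[
S_n\bigl(a-\tfrac12,b-\tfrac12\bigr)=\alpha_{a,b}+\beta_{a,b}\bigl(\rho_1(n),\rho_2(n),\dots\bigr)\,T_n.
\]
Moreover, there are positive numbers $v_a$ and $v'_b$ such that the constant term of $\beta_{a,b}$ is
\begin{equation}
\label{moment}
\beta_{a,b}(0)=v_a\,v'_b\int_0^1x^{a+b-1}(1-x)^{1/2}\,dx.
\end{equation}
\end{lem}

\begin{proof}
Define
\[
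W_l(t,s)=\frac{(\frac43)_l(\frac53)_l(-t)_l(-s)_l}{(-\frac16)_l(\frac16)_l(t+\frac32)_l(s+\frac32)_l}.
\]
Comparing with \eqref{Trho}, we see that $W_n(\frac12,-\frac12)=T_n$ and, more generally, that
\begin{equation}
\label{Wrho}
W_n\bigl(a-\tfrac12,b-\tfrac12\bigr)=T_n\prod_{j=2}^a\rho_j(n)\prod_{j=1}^b\rho_j(n).
\end{equation}
Direct expansion gives the polynomial identity
\begin{multline}
\label{poly}
\bigl(l+\tfrac43\bigr)\bigl(l+\tfrac53\bigr)(l-t)(l-s)-\bigl(l^2-\tfrac1{36}\bigr)\bigl(l+t+\tfrac32\bigr)\bigl(l+s+\tfrac32\bigr)\\
=-\bigl(2l+\tfrac32\bigr)\Bigl((t+s)(l-t)\bigl(l+t+\tfrac32\bigr)+\bigl(t^2-\tfrac1{36}\bigr)\bigl(t+s+\tfrac32\bigr)\Bigr).
\end{multline}
We also have
\[
(l-t)\bigl(l+t+\tfrac32\bigr)\,U_l(t,s)=-t\bigl(t+\tfrac12\bigr)\,U_l(t-1,s)
\]
and $(-\frac16)_{l+1}(\frac16)_{l+1}=-\frac1{36}(\frac56)_l(\frac76)_l$. With these, \eqref{poly} becomes
\[
W_{l+1}(t,s)-W_l(t,s)=(36t^2-1)\bigl(t+s+\tfrac32\bigr)U_l(t,s)-36t\bigl(t+\tfrac12\bigr)(t+s)U_l(t-1,s).
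\]
Summing over $l<n$, we find for $t\ge\frac12$ and $s\ge-\frac12$ that
\begin{equation}
\label{rec}
(36t^2-1)\bigl(t+s+\tfrac32\bigr)S_n(t,s)=W_n(t,s)-1+36t\bigl(t+\tfrac12\bigr)(t+s)\,S_n(t-1,s).
\end{equation}

For $t=\frac12$ and $s=-\frac12$, the last term vanishes, and we get
\[
S_n\bigl(\tfrac12,-\tfrac12\bigr)=\frac{T_n-1}{12}.
\]
Starting from this value, we use \eqref{rec} to raise $a$ while $b=0$. Since $S_n$ and $W_n$ are symmetric in $t$ and $s$, we can then use \eqref{rec} with $t$ and $s$ interchanged to raise $b$. The coefficient on the left is never zero. Together with \eqref{Wrho}, this defines $\alpha_{a,b}$ and $\beta_{a,b}$ recursively.

For $(a,b)\ne(1,0)$, the product of the $\rho_j$ in \eqref{Wrho} is not empty, so it does not affect the constant term of $\beta_{a,b}$. The step that arrives at $(a,b)$ therefore multiplies the constant term by
\[
\frac{a+b-1}{a+b+\frac12}\cdot\frac{36t(t+\frac12)}{36t^2-1},
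\]
where $t=a-\frac12$ if $a$ was raised, and $t=b-\frac12$ if $b$ was raised. The first factor is the ratio of consecutive integrals in \eqref{moment}. The second factor is positive and depends only on the index that was raised. This proves \eqref{moment}.
\end{proof}

\begin{thm}
\label{main}
Let $E$ be a local event of order $k$. There is a polynomial $R_E\in\QQ[x_1,\dots,x_k,T]$, of degree at most $k$ in $T$, such that
\[
\PP_n(E)=R_E\bigl(\rho_1(n),\dots,\rho_k(n),T_n\bigr)\qquad\text{for all }n>k.
\]
\end{thm}

\begin{proof}
Consider the matrix
\[
H_n=\bigl(\cK_n(\lambda_i,\mu_j)\bigr)_{0\le i,j\le2k}.
\]
The functionals $\lambda_i$ and $\mu_j$ are rational unitriangular transforms of the $\delta_i$. By Theorem~\ref{minors} and the Cauchy--Binet formula, $\PP_n(E)$ is therefore a combination of minors of $H_n$, with rational coefficients that do not depend on $n$.

Write $i=2t$ and $j=2s+1$, and apply Lemma~\ref{kernel}. If $i$ is even or $j$ is odd, then $t$ or $s$ is an integer between $0$ and $k$. In that case $U_l(t,s)=0$ for $l>k$, so the entry of $H_n$ is a rational constant for $n>k$. Otherwise $i=2a-1$ and $j=2b$, with $1\le a\le k$ and $0\le b\le k$. By Lemma~\ref{sum}, the entry is then a polynomial in $\rho_1(n),\dots,\rho_k(n)$ and $T_n$, of degree at most one in $T_n$.

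Only the $k$ rows with odd index contain $T_n$, which gives the bound on the degree.
\end{proof}

\begin{cor}
\label{limit}
For every local event $E$ of order $k$, we have
\[
\PP_\infty(E)=R_E\Bigl(0,\dots,0,\frac{27\sqrt3}{2\pi}\Bigr)
\qquad\text{and}\qquad
\PP_n(E)=\PP_\infty(E)+O(n^{-2}).
\]
In particular, $\PP_\infty(E)$ is a polynomial in $\sqrt3/\pi$ with rational coefficients and degree at most $k$.
\end{cor}

\begin{proof}
The four upper parameters of $T_n=W_n(\frac12,-\frac12)$ have the same sum as its four lower parameters. Hence, by the reflection formula,
\[
\lim_{n\to\infty}T_n=\frac{\Gamma(-\frac16)\,\Gamma(\frac16)}{\Gamma(\frac43)\,\Gamma(\frac53)\,\Gamma(-\frac12)\,\Gamma(\frac12)}=\frac{27\sqrt3}{2\pi}.
\]
By \eqref{poly} with $t+s=0$, we have $T_{l+1}/T_l=1+O(l^{-3})$, so $T_n$ is within $O(n^{-2})$ of its limit. Also $\rho_j(n)=O(n^{-2})$. The corollary follows from Theorem~\ref{main} and \eqref{conv}.
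\end{proof}

\begin{cor}
\label{perc}
Consider critical bond percolation on the wedge $\mathbb W$. The probability that the open clusters induce a given partition of the vertices $(1,0),(3,0),\dots,(2k+1,0)$ is a polynomial in $\sqrt3/\pi$ with rational coefficients and degree at most $k$.
\end{cor}

\begin{proof}
For odd $g<g'$, the vertices $(g,0)$ and $(g',0)$ lie in the same open cluster exactly when no path separates them. This happens exactly when the points $g+1,\dots,g'$ are matched among themselves. So the event is local of order $k$, and Corollary~\ref{limit} applies.
\end{proof}

\section{A transcendence property}
\label{sec:transc}

In this section we show that the term $T_n$ cannot be avoided, and that the degree bound in Theorem~\ref{main} is attained for every $k$. Let $E_p$ be the event that no two of the points $1,\dots,p$ are matched. It is local of order $\lfloor p/2\rfloor$.

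\begin{lem}
\label{empty}
For $p\ge1$ and $n>\lfloor p/2\rfloor$, we have
\[
\PP_n(E_p)=\det\bigl(\cK_n(\lambda_i,\mu_j)\bigr)_{0\le i,j<p}.
\]
\end{lem}

\begin{proof}
Let $k=\lfloor p/2\rfloor$ and $M=2k+1$. We first show that $O_{2n}\PP_n(E_p)=\Theta_n(1,\dots,p)$.

The only prefix of length $M$ is $a=(1,\dots,M)$. By Lemma~\ref{local}, $F_a$ is its indicator function, and by Lemma~\ref{inclexcl}, $\sum_\pi F_a(\pi)\psi_\pi=\Theta_n(a)$. This settles the case $p=M$.

Now let $p=2k$ and $a'=(1,\dots,2k)$. The event $E_p$ consists of the two prefixes $a$ and $a'$. We claim that $F_{a'}$ is the indicator function of the prefix $a'$. It vanishes on shorter prefixes. It vanishes on the other prefixes of length $2k$, because $a'$ is the lexicographically smallest sequence and $C_{a',\pi_b}\neq0$ requires $b\le a'$ (see~\cite[Section 4.1]{DFZJ07}). It vanishes on $a$, because no marker lies under the arch $(M,M+1)$ of $\pi_a$. This proves the claim. Lemma~\ref{inclexcl} and the vanishing properties of $\Theta_n$ give
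\[
\sum_\pi F_{a'}(\pi)\psi_\pi=\Theta_n(a')-\Theta_n(a).
\]
Adding the contributions of $a$ and $a'$ settles the case $p=2k$.

Finally, apply \eqref{ThetaK} to the sequence $(1,\dots,p)$. As in the proof of Theorem~\ref{minors}, only $I=J=\{0,\dots,p-1\}$ contributes. Its coefficient is $[w_2w_3^2\cdots w_p^{p-1}]\,\Pi(w)=1$. The unitriangular change from the $\delta_i$ to the $\lambda_i$ and $\mu_j$ preserves this leading minor.
\end{proof}

For example, if $k=1$ and $n\ge2$, then Lemma~\ref{kernel} and \eqref{rec} give
\[
H_n=\begin{pmatrix}
1&1&\frac32\\[1mm]
\frac{T_n-1}{6}&\frac32&\frac{(9+6\rho_1(n))T_n-15}{20}\\[1mm]
\frac{13}8&\frac{21}8&\frac{79}{16}
\end{pmatrix}.
\]
Since $\PP_n(1\sim2)=1-\PP_n(E_2)$ and $\PP_n(2\sim3)=\PP_n(E_2)-\PP_n(E_3)$, we obtain
\[
\PP_n(1\sim2)=\frac{T_n-4}6,\qquad
\PP_n(2\sim3)=\frac{9+6\rho_1(n)}{20}\,T_n-3.
\]
For $n=3$ we have $T_3=100/13$ and $\rho_1(3)=-1/20$. The two formulas then give $16/26$ and $9/26$, in agreement with the probabilities listed in Section~\ref{sec:prob}. In the quarter-plane,
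\[
\PP_\infty(1\sim2)=\frac{9\sqrt3}{4\pi}-\frac23,\qquad
\PP_\infty(2\sim3)=\frac{243\sqrt3}{40\pi}-3.
\]
The second number is the probability that $(1,0)$ and $(3,0)$ are connected in $\mathbb W$.

\begin{thm}
\label{transc}
For every $m\ge1$, the probability $\PP_\infty(E_{2m})$ is a polynomial in $\sqrt3/\pi$ with rational coefficients and degree exactly $m$. In particular it is transcendental, and $\PP_n(E_{2m})$ does not agree with any rational function of $n$ for all large $n$.
\end{thm}

\begin{proof}
By Lemma~\ref{empty} and the proof of Theorem~\ref{main}, $\PP_\infty(E_{2m})$ is the determinant of a matrix of order $2m$. Its entries are polynomials of degree at most one in $T=27\sqrt3/(2\pi)$, with rational coefficients. The number $T$ occurs only in the rows $2a-1$ with $1\le a\le m$ and the columns $2b$ with $0\le b<m$. So the coefficient of $T^m$ is, up to sign,
\[
\det_{\substack{1\le a\le m\\ 0\le b<m}}\Bigl(\tfrac23B\bigl(a-\tfrac12\bigr)B\bigl(b-\tfrac12\bigr)\beta_{a,b}(0)\Bigr)\cdot
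\det_{0\le i,j<m}\bigl(\cK_n(\lambda_{2i},\mu_{2j+1})\bigr),
\]
where $n>m$ is arbitrary.

By \eqref{moment}, the first determinant is a positive multiple of a Hankel determinant of moments of the weight $(1-x)^{1/2}$ on $[0,1]$. It is therefore positive.

For the second determinant, \eqref{pq} and \eqref{biorth} give
\[
\cK_n(\lambda_{2i},\mu_{2j+1})=\sum_{l\le\min(i,j)}\frac{\lambda_{2i}(p_l)\,\mu_{2j+1}(q_l)}{h_l}.
\]
This is a factorization into triangular matrices. By Lemma~\ref{adapted}, $\lambda_{2l}(p_l)=\mu_{2l+1}(q_l)=h_l$. So the second determinant equals $h_0\cdots h_{m-1}=\det\cN_m=O_{2m}$, which is nonzero.

Hence the degree is exactly $m$, and the number is transcendental because $\pi$ is. Finally, a rational function that takes rational values at all large integers has rational coefficients. Its limit at infinity, if finite, is then rational. This proves the last assertion.
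\end{proof}

\end{document}
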